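\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{udintro}{Theorem \ref{ud}}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Uniform distribution of prime powers]
{Uniform distribution of prime powers via Selberg's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bergelson, Kolesnik, Madritsch, Son and
Tichy on the uniform distribution of sums of real powers of primes. Selberg's
identity takes the place of the usual decompositions of Vaughan's type. It also
settles the polynomial case, so that Rhin's theorem is proved rather than quoted.
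Chebyshev's bounds are the only input on the distribution of primes.
\end{abstract}

\maketitle

\section{Introduction}

I. M. Vinogradov \cite{Vi} showed that the multiples $\alpha p$ of an irrational
number $\alpha$ are uniformly distributed (u.d.) mod $1$ when $p$ runs in
increasing order through the set $\mathcal P$ of primes. The corresponding
statement for polynomials is due to G. Rhin.

\begin{Theorem}[\cite{Rh}]\label{rhin}
If a real polynomial $P$ has an irrational coefficient other than its constant
term, then $(P(p))_{p\in\mathcal P}$ is u.d. mod $1$.
\end{Theorem}

Bergelson, Kolesnik, Madritsch, Son and Tichy \cite[Theorem 2.1]{BKMST} extended
this to arbitrary positive exponents. Our purpose is to give a simpler proof of
their result.

\begin{udintro}[see Section 2]
Let $0<\theta_1<\dots<\theta_l$, let
$\alpha_1,\dots,\alpha_l\in\mathbb R\setminus\{0\}$, and put
$\xi(x)=\sum_{j=1}^l\alpha_jx^{\theta_j}$. If some $\theta_j$ is not an integer or
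some $\alpha_j$ is irrational, then $(\xi(p))_{p\in\mathcal P}$ is u.d. mod $1$.
\end{udintro}

The results of \cite{BKMST} on sets of recurrence and van der Corput sets in
$\mathbb Z^k$ are deduced from this statement, and we do not repeat those
deductions.

The proof in \cite{BKMST} uses a decomposition of the von Mangoldt function due to
Heath-Brown, which has three truncation parameters. The resulting sums of two types
are estimated separately, and the polynomial case is referred to
Theorem~\ref{rhin}. Bergelson, Kolesnik and Son \cite{BKS} later treated functions
from Hardy fields and reproved Theorem~\ref{rhin}; their tools include Vaughan's
identity and the Siegel--Walfisz theorem. (A weighted version is in \cite{BKS2}.)
The recent discrepancy estimates along primes in \cite{MT} also rest on Vaughan's
identity.

We start instead from Selberg's identity \cite{Se1},
\[
\Lambda\log=\mu*\log^2-\Lambda*\Lambda,
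\]
and we do not truncate it. Truncation is normally needed because Cauchy's
inequality saves almost nothing in a bilinear sum with one very short variable.
Here, however, the diagonal terms of all the bilinear sums together contribute only
$O(N\sqrt{\log N})$, while the left side has mass of order $N\log N$ on $[1,N]$.
This gives an inequality, valid for every function $f$, which bounds
$\sum_p e(f(p))$ by a single correlation over the integers
(Proposition~\ref{criterion}). One derivative estimate then handles every $\xi$
which is not a polynomial.

Thus Section 2 alone proves Theorem~\ref{ud} if one quotes Theorem~\ref{rhin}, as
is done in \cite{BKMST}. Section 3 makes that quotation unnecessary. It needs no
$L$-functions, no prime number theorem and no further sieve, since $\mu*\log^2$ is
itself a majorant for the primes.

\begin{Remark}\mbox{}
\begin{enumerate}
\item The treatment of bilinear sums by Cauchy's inequality is Vinogradov's, and
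Proposition~\ref{criterion} is modelled on the Daboussi--K\'atai criterion for
multiplicative functions \cite{Ka}. Helfgott \cite{He} mentions Selberg's identity
among the possible starting points for exponential sums over primes. The closest
work in method is that of Ramar\'e \cite{Ra}, who used higher order relatives of
the identity to bound $\sum\Lambda(n)e(\alpha n)$ without logarithmic losses; see
\cite{Sr} for the history of such bounds.
\item Lemma~\ref{derivative} is an estimate of van der Corput's type
(cf.\ \cite[Lemma 2.5]{BKMST}). Lemmas \ref{dioph} and \ref{weyl} are known forms
of results of Vinogradov and Weyl (cf.\ \cite[Sections 3 and 4]{GT}).
Lemma~\ref{periodic} is a weak form of Selberg's formula for progressions
\cite{Se2}. All of them are proved below.
\item For non-polynomial $\xi$, the argument of \cite{BKMST} also bounds the
discrepancy by a negative power of $N$. That bound is not part of
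Theorem~\ref{ud}, and our method, which saves only $\sqrt{\log N}$ in the
exponential sums, does not recover it.
\end{enumerate}
\end{Remark}

\section{Equidistribution}

In this section we prove the following theorem, apart from one estimate for
polynomials which is left to Section 3.

\begin{Theorem}\label{ud}
Let $0<\theta_1<\dots<\theta_l$, let
$\alpha_1,\dots,\alpha_l\in\mathbb R\setminus\{0\}$, and put
$\xi(x)=\sum_{j=1}^l\alpha_jx^{\theta_j}$. If some $\theta_j$ is not an integer or
some $\alpha_j$ is irrational, then $(\xi(p))_{p\in\mathcal P}$ is u.d. mod $1$.
\end{Theorem}

Our conventions are as follows.
\begin{enumerate}
\item $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\mathbb Z$.
\item $U\ll V$ means $U=O(V)$, and $U\asymp V$ means $U\ll V\ll U$.
\item $\Lambda$, $\mu$ and $\phi$ are the functions of von Mangoldt, M\"obius and
Euler, $*$ is Dirichlet convolution, and $p$ is always a prime.
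\item $N\ge 3$ is real, $L=\log N$, and $m\sim M$ stands for $M\le m<2M$.
\end{enumerate}

Besides Weyl's criterion we take three textbook facts for granted. The first is
Chebyshev's theorem: $\pi(x)\asymp x/\log x$ and $\sum_{n\le x}\Lambda(n)\ll x$ for
$x\ge2$. The other two are due to van der Corput
\cite[Lemma 2.5 and Theorem 2.2]{GK} and concern a real function $g$ on an interval
$I$ of length at most $X$, where $X\ge1$. If $1\le H\le X$, then
\begin{equation}\label{vdc}
\Big|\sum_{n\in I}e(g(n))\Big|^2\ll\frac{X^2}{H}+\frac XH\sum_{1\le h\le H}
\Big|\sum_{n,\,n+h\in I}e(g(n+h)-g(n))\Big|.
\end{equation}
If $g\in C^2(I)$ and $0<\lambda\le|g''|\le A\lambda$ on $I$, then
\begin{equation}\label{second}
\sum_{n\in I}e(g(n))\ll_A X\lambda^{1/2}+\lambda^{-1/2}.
\end{equation}

\begin{Lemma}\label{derivative}
Let $I$ and $X$ be as above, $r\ge2$ and $H>0$. If $g\in C^r(I)$ satisfies
$H^{-r}\le|g^{(r)}|\le AH^{-r}$ on $I$, then
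\[
\sum_{n\in I}e(g(n))\ll_{r,A}X\delta^{2^{1-r}},
\qquad\text{where }\delta=\frac1H+\frac HX.
\]
\end{Lemma}

\begin{proof}
We may assume that $\delta<1$, so that $1<H<X$. For $r=2$ use \eqref{second}. Let
$r\ge3$ and $1\le h\le H$. By the mean value theorem, $g(x+h)-g(x)$ satisfies the
hypothesis with $r-1$ in place of $r$ and $H(H/h)^{1/(r-1)}$ in place of $H$. This
change multiplies $\delta$ by at most $H/h$. With $\eta=2^{2-r}\le1/2$, induction
and \eqref{vdc} give
\[
\Big|\sum_{n\in I}e(g(n))\Big|^2\ll\frac{X^2}H+\frac{X^2}H\sum_{1\le h\le H}
\Big(\frac{\delta H}{h}\Big)^{\eta}\ll X^2\delta^{\eta}.\qedhere
\]
\end{proof}

We now recall Selberg's identity. Multiplying $\log=1*\Lambda$ by $\log$, we get
$\log^2=1*(\Lambda\log)+\log*\Lambda=1*(\Lambda\log+\Lambda*\Lambda)$. Hence, by
M\"obius inversion,
\begin{equation}\label{selberg}
\Lambda_2:=\Lambda\log+\Lambda*\Lambda=\mu*\log^2.
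\end{equation}
For $N/2<p\le N$ we have $\log^2p=L^2+O(L)$, and there are only $O(\sqrt N L)$
higher prime powers up to $N$. So every sequence $a$ supported on $(N/2,N]$ with
$|a|\le1$ satisfies
\begin{equation}\label{start}
L^2\sum_pa(p)=\sum_n\Lambda_2(n)a(n)-\sum_{m,n}\Lambda(m)\Lambda(n)a(mn)+O(N).
\end{equation}

\begin{Definition}\label{corr}
For a real function $f$ on the non-negative integers, let
\[
C_N(f)=\max_{M,\,m'}\ \frac1N\sum_{\substack{m\sim M\\ m\ne m'}}\ \max_I
\Big|\sum_{n\in I}e\big(f(mn)-f(m'n)\big)\Big|.
\]
Here $M$ and $m'$ are integers with $1\le M\le\sqrt N$ and $0\le m'<2M$, and $I$
runs over the subintervals of $(X/4,X]$, where $X=N/M$.
\end{Definition}

Clearly $C_N(f)\le1$. Since $m'=0$ is allowed, $C_N(f)$ also controls the sums
$\sum_n e(f(mn))$.

\begin{Proposition}\label{criterion}
For every $f$ we have, with an absolute implied constant,
\[
\sum_{N/2<p\le N}e(f(p))\ll\frac{N}{L^{3/2}}\Big(1+L^3\sqrt{C_N(f)}\Big).
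\]
\end{Proposition}

\begin{proof}
Write $C=C_N(f)$, and let $a$ be the restriction of $e(f(n))$ to $(N/2,N]$. Insert
$\Lambda_2=\mu*\log^2$ in \eqref{start}, and in each product call the smaller factor
$m$. The terms with equal factors contribute $O(\sqrt NL^2)$, so
\[
L^2\sum_pa(p)=\sum_{m<n}
\big(\mu(m)\log^2n+\mu(n)\log^2m-2\Lambda(m)\Lambda(n)\big)a(mn)+O(N).
\]
Split the sum into blocks $m\sim M$, where $M=2^i\le\sqrt N$, and put $X=N/M$. For
each $m\sim M$ the variable $n$ runs over an interval $I_m\subset(X/4,X]$.

By partial summation and the case $m'=0$ of Definition~\ref{corr}, the term
$\mu(m)\log^2n$ contributes $O(NL^2C)$ to a block. Each of the other two terms
contributes a sum of the form
\[
S=\sum_{m\sim M}\sum_{n\in I_m}u_mv_ne(f(mn)),\qquad
u_m\ll(i+1)^2,\qquad\sum_{n\le X}v_n^2\ll XL.
\]
Cauchy's inequality in $n$ gives
\begin{align*}
|S|^2&\ll XL(i+1)^4\sum_{m,m'\sim M}
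\Big|\sum_{n\in I_m\cap I_{m'}}e\big(f(mn)-f(m'n)\big)\Big|\\
&\le XL(i+1)^4(MX+MNC)=N^2L(i+1)^4(2^{-i}+C).
\end{align*}
There are $O(L)$ blocks, and the series $\sum_i(i+1)^22^{-i/2}$ converges. Therefore
\[
L^2\sum_pa(p)\ll NL^{1/2}+NL^{7/2}\sqrt C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ud}]
It is enough to show that
\begin{equation}\label{goal}
\sum_{N/2<p\le N}e(\xi(p))=o(N/L)\qquad(N\to\infty).
\end{equation}
Indeed, \eqref{goal} at $N,N/2,\dots,N/2^{i-1}$ and Chebyshev's theorem give
$\sum_{p\le N}e(\xi(p))\ll(2^{-i}+o(1))\pi(N)$ for every fixed $i$. The non-zero
integer multiples of $\xi$ satisfy the same hypotheses as $\xi$, so Weyl's criterion
applies.

Suppose that $\xi$ is not a polynomial, and let $\theta$ be its largest non-integer
exponent. Implied constants may now depend on $\xi$. Fix an integer
$r\ge4\theta_l+2$. For $M,X,m,m'$ as in Definition~\ref{corr}, put
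$g(x)=\xi(mx)-\xi(m'x)$ and $t=|m-m'|/M\in(0,2)$. Then
\[
g^{(r)}(x)=\sum_{j=1}^l\alpha_j\,\theta_j(\theta_j-1)\cdots(\theta_j-r+1)\,
\big(m^{\theta_j}-{m'}^{\theta_j}\big)\,x^{\theta_j-r}.
\]
The terms with integer $\theta_j$ vanish. Since $|1-u^{\theta_j}|\asymp|1-u|$ for
$0\le u\le2$, each of the others has modulus $\asymp tN^{\theta_j}X^{-r}$ on
$(X/4,X]$. For large $N$ the term with $\theta_j=\theta$ dominates, so
Lemma~\ref{derivative} applies with $A\ll1$ and $H\asymp X(tN^\theta)^{-1/r}$.
If $t\ge N^{-\theta/2}$, then, as $X\ge\sqrt N$,
\[
\delta\ll N^{-1/4}+N^{-\theta/(2r)}.
\]
At most $2MN^{-\theta/2}$ integers $m\ne m'$ have $t<N^{-\theta/2}$, and for these
we bound the sum over $n$ by $X$. Hence $C_N(\xi)\ll N^{-\eta}$ for some $\eta>0$,
and \eqref{goal} follows from Proposition~\ref{criterion}.

If $\xi$ is a polynomial, then it has an irrational coefficient, and \eqref{goal} is
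Theorem~\ref{poly} below.
\end{proof}

\section{Polynomials along primes}

It remains to establish the following form of Theorem~\ref{rhin}.

\begin{Theorem}\label{poly}
Let $P(x)=\sum_{j=0}^k\alpha_jx^j$ be a real polynomial for which one of
$\alpha_1,\dots,\alpha_k$ is irrational. Then $\sum_{N/2<p\le N}e(P(p))=o(N/L)$.
\end{Theorem}

We first show that $C_N(P)$ is small unless $P$ is close to a rational polynomial.
In that remaining case we return to \eqref{start}. Throughout this section $T\ge2$,
and implied constants, including those in exponents, depend only on $k$. For $Z\ge1$
define the \emph{height} of a real number $\alpha$ at scale $Z$ by
\[
\hgt(\alpha;Z)=\min_{q\in\mathbb N}\big(q+Z\|q\alpha\|\big).
\]
Note that $\hgt(\alpha;Z)\le|d|\hgt(d\alpha;Z)$ for every integer $d\ne0$.

\begin{Lemma}\label{dioph}
Let $1\le j\le k$, $M\ge1$ and $Z\ge M^j$, and let $m'\in[0,2M]$ be an integer. If
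$\hgt((m^j-{m'}^j)\alpha;Z)\le T$ for at least $M/T$ integers $m\ne m'$ in $[0,2M]$,
then $\hgt(\alpha;M^jZ)\le T^{O(1)}$.
\end{Lemma}

\begin{proof}
Put $D(m)=m^j-{m'}^j$. A single such $m$ gives $\hgt(\alpha;M^jZ)\le M^j(2M)^jT$, so
we may assume that $M$ exceeds a large fixed power of $T$. By the pigeonhole
principle there are a positive integer $s\le T$ and a set $E$ of at least $M/T^2$ of
the given $m$ such that $\|s\alpha D(m)\|\le T/Z$ on $E$. Some $j+1$ elements
$m_0<\dots<m_j$ of $E$ lie in an interval of length $O(T^2)$. Let
$V=\prod_{i<i'}(m_{i'}-m_i)\le T^{O(1)}$. As $D$ is monic of degree $j$, Lagrange
interpolation gives
\[
V=\sum_{i=0}^j\frac{V}{\prod_{i'\ne i}(m_i-m_{i'})}\,D(m_i),
\]
and the fractions are integers of modulus at most $V$. Hence
$sV\alpha\equiv\beta\pmod 1$ with $|\beta|\le(j+1)VT/Z$.

For $m\in E$ the number $\beta D(m)$ is within $VT/Z$ of its nearest integer, and it
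has modulus at most $T^{O(1)}$ because $Z\ge M^j$. So at least $MT^{-O(1)}$ elements
of $E$ share the same nearest integer. The largest and the smallest of them, $m_+$
and $m_-$, satisfy
\[
|\beta|M^jT^{-O(1)}\le|\beta|(m_+-m_-)^j\le|\beta|(m_+^j-m_-^j)\le 2VT/Z.
\]
Thus $q=sV$ gives the required bound for the height.
\end{proof}

\begin{Lemma}\label{weyl}
Let $P(x)=\sum_{j=0}^k\alpha_jx^j$ be any real polynomial, and let $J\subset[1,X]$ be
an arithmetic progression of integers. If $|\sum_{n\in J}e(P(n))|\ge X/T$, then
$\hgt(\alpha_j;X^j)\le T^{O(1)}$ for $1\le j\le k$.
\end{Lemma}

\begin{proof}
We may assume that $X\ge2T^2$, since otherwise $q=1$ will do. If $k=1$, the common
difference $d$ of $J$ is at most $2T$, and summing the geometric series gives
$\|d\alpha_1\|\le T/X$.

Let $k\ge2$ and argue by induction. Expanding the square of the sum, we find at least
$X/(8T^2)$ integers $h\in[1,X]$ with
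\[
\Big|\sum_{n\in J\cap(J-h)}e(P(n+h)-P(n))\Big|\ge\frac X{8T^2}.
\]
For these $h$ we have $\hgt(kh\alpha_k;X^{k-1})\le T^{O(1)}$ by induction.
Lemma~\ref{dioph} with $j=1$, $m'=0$ and $M=X$ now gives
$\hgt(\alpha_k;X^k)\le T^{O(1)}$. Let $q$ attain this height. Intersecting $J$ with
residue classes mod $q$ and with short intervals, we split it into at most
$T^{O(1)}$ progressions, on each of which $e(\alpha_kn^k)$ is within $1/(2T)$ of a
constant of modulus $1$. On one of them the sum of $e(P(n)-\alpha_kn^k)$ has modulus
at least $XT^{-O(1)}$, and induction takes care of $\alpha_1,\dots,\alpha_{k-1}$.
\end{proof}

\begin{Proposition}\label{inverse}
There is $B=B(k)>0$ such that, whenever a real polynomial
$P(x)=\sum_{j=0}^k\alpha_jx^j$ has $C_N(P)\ge1/T$, some positive integer $q\le T^B$
satisfies $\|q\alpha_j\|\le T^BN^{-j}$ for $1\le j\le k$.
\end{Proposition}

\begin{proof}
Take $M$ and $m'$ attaining the maximum in Definition~\ref{corr}. For at least
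$M/(2T)$ values of $m$, some inner sum has modulus at least $X/(2T)$. For these $m$,
Lemma~\ref{weyl} gives $\hgt((m^j-{m'}^j)\alpha_j;X^j)\le T^{O(1)}$. Since $X\ge M$,
Lemma~\ref{dioph} yields $\hgt(\alpha_j;N^j)\le T^{O(1)}$. Let $q$ be the product of
integers attaining these $k$ heights.
\end{proof}

Two more lemmas are needed for polynomials which are close to rational ones. Let $G$
be the group of reduced residues mod $q$, and write $\langle F\rangle$ for the mean
over $G$ of a sequence $F$ of period $q$.

\begin{Lemma}\label{periodic}
Let $X,W\ge2$, and let $b$ and $F$ be sequences bounded by $1$. Suppose that $F$ has
period $q$ and vanishes outside $G$, and that
$q\big(1+\sum_n|b(n+1)-b(n)|\big)\le W$. Then
\[
\sum_{n\le X}\Lambda_2(n)b(n)F(n)\ll|\langle F\rangle|\,X\log X+X\log^3W.
\]
\end{Lemma}

\begin{proof}
By its definition and Chebyshev's theorem, $\Lambda_2\ge0$ and
$\sum_{n\le X}\Lambda_2(n)\ll X\log X$. After subtracting $\langle F\rangle1_G$ from
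$F$, we may therefore assume that $\langle F\rangle=0$ and $|F|\le2$. Then, for
every $d$, the sequence $n\mapsto F(dn)$ sums to zero over a period. (It vanishes
identically if $(d,q)>1$.) Partial summation and the trivial bound give
\[
\sum_{n\le X/d}b(dn)F(dn)\log^2n\ll\min(W,X/d)\log^2(X/d).
\]
By \eqref{selberg}, it remains to sum this over $d\le X$. The $d$ with
$X/d\sim2^i$ contribute $O\big(X(i+1)^2\min(W2^{-i},1)\big)$, and the total over
$i\ge0$ is $O(X\log^3W)$.
\end{proof}

\begin{Lemma}\label{complete}
Let $R(x)=\sum_{j=1}^k\rho_jx^j$ have rational coefficients with least common
denominator $q$. Put
\[
c(n)=1_G(n)e(R(n)),\qquad
K(m,m')=\frac1{\phi(q)}\sum_{u\in G}c(mu)\overline{c(m'u)}.
\]
Then $\kappa=\langle|K(\cdot,m')|\rangle$ does not depend on $m'\in G$, and
$|\langle c\rangle|^2\le\kappa$. Moreover, $\kappa\to0$ as $q\to\infty$, uniformly
in $R$.
\end{Lemma}

\begin{proof}
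On $G\times G$ the function $K(m,m')$ depends only on $m/m'$ and has mean
$|\langle c\rangle|^2$. This gives the first two claims. Next apply Cauchy's
inequality, extend $m$ and $m'$ to all residues mod $q$, and change the order of
summation:
\begin{align*}
\phi(q)^4\kappa^2&\le\sum_{m,m'\bmod q}
\Big|\sum_{u\in G}e(R(mu)-R(m'u))\Big|^2\\
&=\sum_{u,u'\in G}\Big|\sum_{n\bmod q}e(R(un)-R(u'n))\Big|^2\le2q^4C_{2q^2}(R).
\end{align*}
For the last step, choose representatives $0\le u'<q$, $u\sim q$ and $q<n\le2q$, and
take $M=q$ in Definition~\ref{corr}.

For large $q$ we have $C_{2q^2}(R)<q^{-1/(2B)}$. Otherwise
Proposition~\ref{inverse} would provide $q'\le\sqrt q$ with $\|q'\rho_j\|<1/q$, and
so $q'\rho_j\in\mathbb Z$, for all $j$. This contradicts the minimality of $q$.
Since $q/\phi(q)\ll\log q$, we conclude that $\kappa\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
In view of Proposition~\ref{criterion}, we may let $N\to\infty$ through values with
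$C_N(P)\ge L^{-6}$. Proposition~\ref{inverse} then provides a polynomial $R$ as in
Lemma~\ref{complete}, depending on $N$, with
\[
q\le L^{6B},\qquad|\alpha_j-\rho_j|\le L^{6B}N^{-j}\quad(1\le j\le k).
\]
One of the $\rho_j$ tends to an irrational number, so $q\to\infty$ and $\kappa\to0$.

Let $b(n)=e(P(n)-R(n))$ for $N/2<n\le N$ and $b(n)=0$ otherwise, and put $a=bc$. For
large $N$ we have $a(p)=e(P(p))$ at all primes in $(N/2,N]$. Hence it suffices to
show that both sums on the right of \eqref{start} are $o(NL)$.

The sequence $b$ has total variation $O(L^{6B})$, and so does every sequence
$n\mapsto b(mn)\overline{b(m'n)}$. We can therefore use Lemma~\ref{periodic} with
$W=L^{O(1)}$ throughout, and then $\log^3W=o(\sqrt L)$. In particular,
\[
\sum_n\Lambda_2(n)a(n)\ll(\sqrt\kappa+o(1))NL=o(NL).
\]

The second sum in \eqref{start} consists of $O(L)$ blocks
\[
S_M=\sum_{X/4<n\le X}\Lambda(n)\sum_{m\sim M}\Lambda(m)a(mn),
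\qquad M=2^i\le N,\quad X=N/M.
\]
Each block is $O(N)$, and all but $O(\sqrt L)$ of them have
$\min(M,X)\ge\exp\sqrt L$. It is enough to prove that $S_M=o(N)$ uniformly for
these. We apply Cauchy's inequality with the weights $\Lambda(n)$, use the majorant
$\Lambda(n)\le\Lambda_2(n)/\log n$, and then expand the square. By
Lemma~\ref{periodic} with $F(n)=c(mn)\overline{c(m'n)}$, this gives
\begin{align*}
|S_M|^2&\ll\frac X{\log X}\sum_{m,m'\sim M}\Lambda(m)\Lambda(m')
\Big|\sum_{n\le X}\Lambda_2(n)a(mn)\overline{a(m'n)}\Big|\\
&\ll X^2\sum_{m,m'\sim M}\Lambda(m)\Lambda(m')\big(|K(m,m')|+o(1)\big).
\end{align*}
Note that $K(m,m')=0$ unless $m,m'\in G$. The same majorant and the same lemma, now
with $F=|K(\cdot,m')|$ and with $1$ in place of $b$, give for every $m'$
\[
\sum_{m\sim M}\Lambda(m)|K(m,m')|\le\frac1{\log M}\sum_{m\le2M}\Lambda_2(m)|K(m,m')|
\ll(\kappa+o(1))M.
\]
Thus $|S_M|^2\ll(\kappa+o(1))X^2M^2=o(N^2)$, as required.
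\end{proof}

\end{document}
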